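\documentclass{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[On the singular Bloom--Graham type]{On the singular Bloom--Graham type of real analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32B20, 32V40; Secondary 32C07, 32V35}

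\keywords{real analytic sets; semianalytic sets; complexification; Whitney cones; Bloom--Graham type; finite nondegeneracy}

\begin{abstract}
Stepanova extended the Bloom--Graham type and the $l$-type of a CR manifold to the singular points of a real analytic set $M$ in $\C^n$, and asked under what restrictions on $M$ the level sets of these invariants are semianalytic. We prove that no restriction is needed, for any of the variants of her definition, and that locally only finitely many types occur. The result is sharp: every closed semianalytic germ appears as a level set, up to a smooth factor, and the theorem has no subanalytic analogue.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:main}

Let $M$ be a real analytic subset of an open set $\Omega\subset\C^n$, and let $M^{\CR}$ be the set of points near which $M$ is a real analytic CR manifold. Two increasing sequences of vector spaces are attached to each $q\in M^{\CR}$. The spaces $D_\nu(q)$, spanned by commutators of complex tangent fields, define the Bloom--Graham type~\cite{BG}. The spaces $\cL^\nu(q)$, spanned by CR derivatives of the holomorphic gradients of the defining functions, define the $l$-type, which measures finite nondegeneracy.

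Stepanova~\cite{St} carried these spaces over to the remaining points of $M$ by means of three operations $C_1,C_2,C_3$, modelled on Whitney's tangent cones~\cite{W}. Each operation yields three biholomorphic invariants: the \emph{singular types of the first and of the second kind}, and the \emph{singular $l$-type}. For a given $M$, all of them are read off from the list $\tau(p)$ of the integers
\begin{equation}
\label{eq:tau}
\begin{gathered}
\dim T_pM,\qquad \dim H_pM,\qquad \dim C_jD_\nu(p),\\
\dim\bigl(C_jD_\nu(p)\cap H_pM\bigr),\qquad \dim C_j\cL^{\nu-1}(p),
\end{gathered}
\end{equation}
where $j=1,2,3$ and $1\le\nu\le\infty$. Here $T_pM$ is the Zariski tangent space, and $H_pM$ is the sum of its $(1,0)$ and $(0,1)$ parts (see Section~\ref{sec:background}). Question~15 of~\cite{St} asks under what restrictions on $M$ the sets on which the singular type or the singular $l$-type is constant are semianalytic. We show that they always are.

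\begin{theorem}
\label{thm:main}
Let $M$ be a real analytic, or more generally a semianalytic, subset of an open set $\Omega\subset\C^n$. Then the level sets of $\tau$ on $M$ form a locally finite family of semianalytic subsets of $\Omega$. Consequently, the same is true of the singular types of both kinds and of the singular $l$-type, for each of the three cones.
\end{theorem}

The set $M$ is not assumed to be coherent, irreducible, pure-dimensional or generic. Since the list~\eqref{eq:tau} is infinite, the theorem requires a bound on the types of CR points that holds uniformly as one approaches the singularities.

\begin{proposition}
\label{prop:flags}
Let $M$ be a semianalytic subset of $\Omega$. Then $M^{\CR}$ is semianalytic, and so are the total spaces of all the $D_\nu$ and $\cL^\nu$. Moreover, every point of $\Omega$ has a neighbourhood $U$ for which there is an integer $\nu_0$ with
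\[
D_\nu(q)=D_{\nu_0}(q),\qquad \cL^\nu(q)=\cL^{\nu_0}(q)\qquad\text{for all } q\in M^{\CR}\cap U,\ \nu\ge\nu_0 .
\]
\end{proposition}

The passage to singular points does not involve the complex structure. It is a special case of the following statement.

\begin{theorem}
\label{thm:cones}
Let $\Omega\subset\R^N$ be open, and let $\cV=(\cV(q))_{q\in E}$, $E\subset\Omega$, be a family of linear subspaces of $\R^m$ whose total space is semianalytic in $\Omega\times\R^m$. Then the total spaces of $C_1\cV$, $C_2\cV$ and $C_3\cV$ are semianalytic in $\Omega\times\R^m$.
\end{theorem}

The closest earlier results concern the smooth part of $M$. {\L}ojasiewicz~\cite{L2} proved that semialgebraic conditions on the tangent plane define semianalytic sets, and Adamus and Shafikov~\cite[\S5]{AS} applied this to the CR dimension. At singular points, Lebl~\cite{Le} proved semianalyticity of the Segre-degenerate locus. There is no general principle behind such statements: the level sets of the holomorphic closure dimension, which is also a biholomorphic invariant, need not even be subanalytic~\cite[Ex.~6.3]{AS}.

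The main difficulty lies in $T_pM$ and in the cone $C_1$. Both are defined by the existence of analytic germs at $p$, and the vanishing ideals of a real analytic set need not form a coherent sheaf. It is known that these ideals behave coherently along the strata of a suitable stratification; see Galbiati~\cite{Ga}, Merrien~\cite{Me}, and Bierstone and Milman~\cite{BM2}. We prove a version of this fact (Theorem~\ref{thm:atlas}) in which the generators are taken from finitely many Noetherian rings, \'etale over the ring of analytic functions on a fixed polydisc. The proof uses two familiar devices. The first is to recognize the real branches of a complexification on its normalization, as in the study of non-coherent points (see, e.g.,~\cite{ABF}). The second is to make Hensel's factorization into an \'etale cover~\cite{Ra}.

Neither the conclusion nor the hypothesis of Theorem~\ref{thm:main} can be improved in the obvious way.

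\begin{proposition}
\label{prop:sharp}
\leavevmode
\begin{itemize}
\item[(a)] Let $F$ be a sufficiently small representative of a closed semianalytic germ. There is a real analytic manifold, Levi-flat at its CR points, on which a level set of the singular type of the first kind (for the cone $C_3$) is analytically isomorphic to $F\times\C^2$.
\item[(b)] Let $\Lambda\subset[0,1]$ be a non-empty compact set. There is a closed subanalytic set in $\C^6$ containing a line segment that meets a level set of the singular type of the first kind (for any of the cones) in a copy of $\Lambda$.
\end{itemize}
\end{proposition}

Section~\ref{sec:background} contains the definitions and the facts that we quote. Vanishing ideals are studied in Section~\ref{sec:ideals}. Theorem~\ref{thm:cones} is deduced in Section~\ref{sec:cones}, and Proposition~\ref{prop:flags} and Theorem~\ref{thm:main} in Section~\ref{sec:cr}. The two examples of Section~\ref{sec:examples} prove Proposition~\ref{prop:sharp}.

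%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

Let $\Omega\subset\R^N$ be open. For $p\in\Omega$, we write $\OO_p$ for the ring of germs at $p$ of complex-valued real analytic functions, which is also the ring of holomorphic germs at $p\in\C^N$. For $R\subset\Omega$, let $I_p(R)\subset\OO_p$ be the ideal of germs vanishing on $R$ near $p$. The \emph{Zariski tangent space} at $p\in\bar R$ is
\[
T_pR=\{v\in\R^N:\ df(p)v=0\ \text{ for all } f\in I_p(R)\}.
\]

We use the following properties of a semianalytic set $R$ (see~\cite{L1} and~\cite[\S\S2,\,7]{BM}). Its closure is semianalytic. So are the set of points at which $R$ has a given local dimension, and the set $R^{\reg}$ of points near which $R$ is a real analytic submanifold. A semianalytic germ of dimension $d$ lies in a real analytic germ of dimension $d$, and hence, by complexification~\cite[Ch.~V]{N}, in a complex analytic germ in $\C^N$ of complex dimension $d$. A closed semianalytic set is locally a finite union of sets $\{g_1\ge0,\dots,g_l\ge0\}$ with analytic $g_j$.

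If $K\subset\C^N$ is a closed polydisc, then the ring $\OO(K)$ of functions holomorphic near $K$ is Noetherian~\cite{F}. By Cartan's Theorems A and B, the homomorphism $\OO(K)\to\OO_p$ is flat for $p\in K$, and $\mathcal F(K)\otimes_{\OO(K)}\OO_p=\mathcal F_p$ for every sheaf $\mathcal F$ coherent near $K$. For finite maps and normalization we refer to~\cite{GR}.

\begin{definition}
A set $S\subset\Omega\times\R^k$ is \emph{relatively semialgebraic} if every point of $\Omega$ has a neighbourhood $U$ such that $S\cap(U\times\R^k)$ is a finite Boolean combination of sets $\{f>0\}$, where $f(x,y)$ is a polynomial in $y\in\R^k$ with coefficients real analytic in $x\in U$.
\end{definition}

Such sets are semianalytic, and for $k=0$ the two notions agree. By {\L}ojasiewicz's form of the Tarski--Seidenberg theorem~\cite[Thm.~2.2]{BM}, the class is stable under the projections $\Omega\times\R^{k+1}\to\Omega\times\R^k$. Thus a first order formula built from relatively semialgebraic sets defines a relatively semialgebraic set, \emph{provided that the point of $\Omega$ is not quantified}. We refer to this as elimination of quantifiers. Taking a closure does quantify over $\Omega$, and for this we need a lemma that also goes back to~\cite{L1}.

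\begin{lemma}
\label{lem:conic}
\leavevmode
\begin{itemize}
\item[(a)] A semianalytic set $S\subset\Omega\times\R^k$ that is invariant under $(x,y)\mapsto(x,ty)$ for all $t>0$ is relatively semialgebraic.
\item[(b)] The closure of a relatively semialgebraic set is relatively semialgebraic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $a\in\Omega$. Near $(a,0)$, membership in $S$ is determined by the signs of finitely many real analytic functions. Let $f$ be one of them, and write $f=\sum_jf_j(x,y)$, with $f_j$ homogeneous of degree $j$ in $y$, on a small closed polydisc $K$ centred at $(a,0)$. Since $\OO(K)$ is Noetherian, all the $f_j$ lie in the ideal $(f_0,\dots,f_e)$ for some $e$. By homogeneity, if $x$ is near $a$, $y\in\R^k$, and $f_0,\dots,f_e$ vanish at $(x,y)$, then all the $f_j$ vanish there. So the sign of $f(x,ty)$ for small $t>0$ is determined by the signs of $f_0(x,y),\dots,f_e(x,y)$. This proves (a), because $(x,y)\in S$ if and only if $(x,ty)\in S$ for small $t>0$.

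(b) If $S$ is relatively semialgebraic, then $S^*=\{(x,s,y):s>0,\ (x,y/s)\in S\}$ is semianalytic. Part (a) applies to its closure, and $\bar S=\{(x,y):(x,1,y)\in\overline{S^*}\}$.
\end{proof}

A \emph{field} over $E\subset\Omega$ is a family $\cV=(\cV(q))_{q\in E}$ of linear subspaces of $\R^m$. We identify it with its total space $\{(q,v):q\in E,\ v\in\cV(q)\}$, and call it \emph{semianalytic} if this set is semianalytic in $\Omega\times\R^m$. By Lemma~\ref{lem:conic}(a), it is then relatively semialgebraic. Elimination of quantifiers gives at once the following.

\begin{lemma}
\label{lem:linear}
The fibrewise orthogonal complement of a semianalytic field is a semianalytic field. So are the sum and the intersection of two such fields, and the fibrewise linear span of a relatively semialgebraic set. If $\cV$ is a semianalytic field over $E$, then $E$ and the level sets of $q\mapsto\dim\cV(q)$ are semianalytic.
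\end{lemma}

\begin{definition}[{\cite[Def.~2]{St}}]
\label{def:cones}
Let $\cV$ be a field over $E$, and let $p\in\Omega$.
\begin{itemize}
\item[(1)] $C_1\cV(p)$ is the space of values $V(p)$ of the real analytic maps $V$, defined in a neighbourhood of $p$ in $\R^N$, such that $V(q)\in\cV(q)$ for all $q\in E$ near $p$.
\item[(2)] $C_2\cV(p)$ is the space of $v$ such that, for every $\varepsilon>0$, we have $\dist(v,\cV(q))<\varepsilon$ for all $q\in E$ sufficiently near $p$.
\item[(3)] $C_3\cV(p)$ is the linear span of the limits of sequences $v_i\in\cV(q_i)$, where $q_i\in E$ and $q_i\to p$.
\end{itemize}
\end{definition}

We treat complex subspaces of $\C^m$ as real subspaces of $\R^{2m}$. If all the $\cV(q)$ are complex, so are the $C_j\cV(p)$.

\medskip

Now let $M$ be a semianalytic subset of $\Omega\subset\C^n_\zeta=\R^{2n}$. We identify the complexified tangent space of $\C^n$ with $\C^{2n}$ by means of the basis $\partial/\partial\zeta_k$, $\partial/\partial\bar\zeta_k$. For $p\in M$, let $T^{1,0}_pM$ and $T^{0,1}_pM$ consist of the vectors of $\C\otimes T_pM$ of type $(1,0)$ and $(0,1)$, respectively, and put $H_pM=T^{1,0}_pM\oplus T^{0,1}_pM$. Then $M^{\CR}$ is the set of points of $M^{\reg}$ near which $\dim H_qM$ is constant on $M$.

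Let $q\in M^{\CR}$. The space $D_\nu(q)\subset\C^{2n}$ is spanned by the values at $q$ of the iterated brackets of at most $\nu$ local sections of $HM$; thus $D_1(q)=H_qM$. The space $\cL^\nu(q)\subset\C^n$ is spanned by the vectors
\[
Y_1\cdots Y_k\Bigl(\frac{\partial\rho_i}{\partial\zeta_1},\dots,\frac{\partial\rho_i}{\partial\zeta_n}\Bigr)(q),\qquad 0\le k\le\nu,
\]
where the $Y_1,\dots,Y_k$ are local sections of $T^{0,1}M$, and the $\rho_i$ are local defining functions of the manifold $M$. By the Leibniz rule, in both definitions it suffices to use sections from a fixed finite family that spans the bundle near $q$, and the $\rho_i$ may be replaced by any generators of $I_q(M)$. We write $D_\infty(q)$ and $\cL^\infty(q)$ for the unions over $\nu$. These are fields over $M^{\CR}$, and all the entries of~\eqref{eq:tau} are now defined.

The singular type of the first kind records the jumps of $\nu\mapsto\dim C_jD_\nu(p)$, counted from twice the generic CR dimension, together with the \emph{defect} $\dim T_pM-\dim C_jD_\infty(p)$. The type of the second kind does the same for the spaces $C_jD_\nu(p)\cap H_pM$ inside $H_pM$. The singular $l$-type is the sequence of the numbers $\dim C_j\cL^\nu(p)$. See~\cite[\S\S4--5]{St}.

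\begin{remark}
\label{rem:variants}
Two variations of these conventions make no difference to our proofs. One may restrict $D_\nu$ and $\cL^\nu$ to any semianalytic subset of $M^{\CR}$, such as the complement of an analytic subset, before taking the cones. One may also define $T_pM$ as the kernel of the Jacobian matrix of a fixed system of analytic equations of $M$; this is evidently a semianalytic field.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing ideals of a semianalytic set}
\label{sec:ideals}

Let $\Delta\subset\C^N$ be an open polydisc with real centre, and put $U=\Delta\cap\R^N$ and $\cA=\OO(\bar\Delta)$. By an \emph{\'etale chart} over $\Delta$ we mean a ring
\[
B=\cA[b_1,\dots,b_e,1/\delta]/(\Phi_1,\dots,\Phi_e),\qquad \Phi_i\in\cA[b],\quad \delta=\det(\partial\Phi_i/\partial b_k).
\]
A \emph{point} of the chart is a pair $z=(p,b)\in U\times\C^e$ with $\Phi(z)=0$ and $\delta(z)\ne0$. At such a point, the equations $\Phi(x,b(x))=0$ and $b(p)=b$ define a holomorphic germ $b(x)$. Substituting it, we obtain a homomorphism $B\to\OO_p$, written $h\mapsto h_z$. We put $h(z)=h_z(p)$. Charts have the following properties.

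\begin{itemize}
\item[(E1)] $B$ is Noetherian, since it is finitely generated over $\cA$.
\item[(E2)] The homomorphism $h\mapsto h_z$ is flat. Indeed, it is the composite of $B\to B\otimes_{\cA}\OO_p$, which is a base change of a flat map, and $B\otimes_{\cA}\OO_p\to\OO_p$, which is a map of \'etale $\OO_p$-algebras and hence is \'etale.
\item[(E3)] The partial derivatives extend to derivations of $B$ that commute with every $h\mapsto h_z$. One sets $\partial b/\partial x_i=-(\partial\Phi/\partial b)^{-1}\partial\Phi/\partial x_i$.
\item[(E4)] For $h\in B$, the graph of $z\mapsto h(z)$ is relatively semialgebraic over $U$.
\end{itemize}

\begin{theorem}
\label{thm:atlas}
Let $R$ be a semianalytic subset of an open set $\Omega\subset\R^N$, and let $a\in\Omega$. There are a polydisc $\Delta$ centred at $a$, with $U=\Delta\cap\R^N\subset\Omega$, and finitely many triples $(B,J,W)$, with the following properties.
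\begin{itemize}
\item[(i)] $B$ is an \'etale chart over $\Delta$, $J$ is an ideal of $B$, and $W$ is a relatively semialgebraic set of points of $B$.
\item[(ii)] For every $z=(p,b)\in W$, the germs $h_z$, $h\in J$, generate $I_p(R)$.
\item[(iii)] The projections of the sets $W$ cover $U$.
\end{itemize}
\end{theorem}

We first describe all the ideals $I_p(R)$ in terms of a single finite map.

\begin{lemma}
\label{lem:branches}
There are a polydisc $\Delta'$ centred at $a$, a finite holomorphic map $\pi:Y\to\Delta'$ from a normal complex space, a holomorphic map $w:Y\to\C^k$, and a set $S\subset Y$ lying over $U'=\Delta'\cap\R^N$, such that:
\begin{itemize}
\item[(a)] $(\pi,w)$ identifies $Y$ with a subset of $\Delta'\times\C^k$ defined by finitely many polynomial equations in $w$ with coefficients in $\OO(\Delta')$;
\item[(b)] $S$ is relatively semialgebraic in $U'\times\C^k$;
\item[(c)] for $p\in U'$, a germ $f\in\OO_p$ belongs to $I_p(R)$ if and only if $f\circ\pi$ vanishes identically near each point of $S\cap\pi^{-1}(p)$.
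\end{itemize}
\end{lemma}

\begin{proof}
The conclusions survive shrinking $\Delta'$, which we do freely. We use induction on the dimension $d$ of the germ $R_a$. If this germ is empty, take $Y=\varnothing$.

Choose a complex analytic set $X\subset\Delta'$ of dimension $d$ that contains $R\cap U'$. Let $X'$ be the union of its singular locus and of its components of dimension less than $d$. Let $R^\circ$ be the set of points of $(R\cap U')\setminus X'$ at which $R$ has dimension $d$, and put $R'=(R\cap U')\setminus R^\circ$. Both sets are semianalytic. Moreover $\dim R'<d$, because $\dim_{\R}(X'\cap\R^N)\le\dim_{\C}X'<d$.

Let $\pi:Y^\circ\to\Delta'$ be the normalization of the union of the $d$-dimensional components of $X$. We may assume that the coherent sheaf of algebras $\pi_*\OO_{Y^\circ}$ is generated as a module by sections $1,w_1,\dots,w_k$, and that finitely many linear relations among them generate all such relations. These relations, together with the multiplication table of the $w_i$, define the image of $Y^\circ$ under the proper injective map $(\pi,w)$. This gives (a) for $Y^\circ$. Let $S^\circ$ be the closure of $\pi^{-1}(R^\circ)$. It satisfies (b) by Lemma~\ref{lem:conic}(b).

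We check (c) for $R^\circ$, $Y^\circ$ and $S^\circ$. Let $f\in I_p(R^\circ)$ and $y\in S^\circ\cap\pi^{-1}(p)$. A small connected open neighbourhood $G$ of $y$ is irreducible, since $Y^\circ$ is normal, and it contains a point $y'$ with $q=\pi(y')\in R^\circ$. Near $q$, the set $X$ is a complex $d$-manifold, and $\pi$ maps a neighbourhood of $y'$ biholomorphically onto a neighbourhood of $q$ in $X$. Every such neighbourhood contains a $d$-dimensional real analytic submanifold lying in $R^\circ$. This submanifold is totally real of maximal dimension in $X$, and $f$ vanishes on it. Hence $f\circ\pi$ vanishes on a non-empty open subset of $G$, and so on all of $G$.

Conversely, suppose that $f\notin I_p(R^\circ)$, and choose $q_i\in R^\circ$ with $q_i\to p$ and $f(q_i)\ne0$. As $\pi$ is proper, the lifts of the $q_i$ accumulate at a point of $S^\circ\cap\pi^{-1}(p)$, and $f\circ\pi$ does not vanish identically near that point.

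Finally, $I_p(R)=I_p(R^\circ)\cap I_p(R')$. So we take the disjoint union of $(Y^\circ,S^\circ)$ with the pair given by the inductive hypothesis for $R'$. To retain (a), pad the two maps $w$ with zeros to the same length, and append a coordinate equal to $0$ on one piece and to $1$ on the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atlas}]
Take $\Delta'$, $Y$ and $S$ from Lemma~\ref{lem:branches}. After shrinking $\Delta'$, the fibres of $\pi$ have at most $\mu$ points, for some $\mu$. Consider the linear forms
\[
\ell_c(w)=w_1+cw_2+\dots+c^{k-1}w_k,\qquad c=0,1,\dots,k\mu^2 .
\]
A non-zero vector is annihilated by at most $k-1$ of them. Hence, on every fibre of $\pi$, at least one of these forms is injective.

Let $\ell$ be one of the forms, regarded as a function on $Y$. Since $\pi$ is finite, we may shrink $\Delta'$ so that $F(\pi,\ell)=0$ on $Y$, for some monic polynomial $F(x,t)\in\OO(\Delta')[t]$ of degree $e$. We do this for each $\ell$, and then fix a polydisc $\Delta\Subset\Delta'$ centred at $a$. There will be one triple for each form $\ell$ and each integer $s$ with $0\le s\le e$.

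Let $G_b(t)$ and $H_b(t)$ be the general monic polynomials of degrees $s$ and $e-s$, where $b\in\C^e$ lists their lower coefficients. The identity
\[
G_b(t)H_b(t)=F(x,t)
\]
amounts to $e$ equations $\Phi(x,b)=0$. Their Jacobian $\delta$ with respect to $b$ is, up to sign, the resultant of $G_b$ and $H_b$. Let $B$ be the corresponding \'etale chart. Its points over $p$ are the factorizations of $F(p,\cdot)$ into coprime monic factors of degrees $s$ and $e-s$.

Put $\mathcal Y=(\pi_*\OO_Y)(\bar\Delta)$, and let $J\subset B$ be the annihilator of the element $H_b(\ell)\in\mathcal Y\otimes_{\cA}B$. Let $z=(p,b)$ be a point of $B$. By (E2), the sequence
\[
0\longrightarrow J\longrightarrow B\xrightarrow{\ H_b(\ell)\ }\mathcal Y\otimes_{\cA}B
\]
stays exact after tensoring over $B$ with $\OO_p$. Therefore $J\OO_p$ is the annihilator in $\OO_p$ of the element
\[
H_{b(x)}(\ell)\in\mathcal Y\otimes_{\cA}\OO_p=\prod_{y\in\pi^{-1}(p)}\OO_{Y,y}.
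\]
In each factor we have $G_{b(x)}(\ell)H_{b(x)}(\ell)=0$. If $G_b(\ell(y))=0$, then $H_b(\ell(y))\ne0$ by coprimality, and $H_{b(x)}(\ell)$ is a unit of $\OO_{Y,y}$. Otherwise $G_{b(x)}(\ell)$ is a unit, and $H_{b(x)}(\ell)=0$ in $\OO_{Y,y}$. It follows that
\begin{equation}
\label{eq:J}
J\OO_p=\bigl\{f\in\OO_p:\ f\circ\pi=0 \text{ near each } y\in\pi^{-1}(p)\text{ with } G_b(\ell(y))=0\bigr\}.
\end{equation}

Let $W$ be the set of points $(p,b)$ of $B$ such that, for all $w$ with $(p,w)\in Y$,
\[
G_b(\ell(w))=0\quad\Longleftrightarrow\quad(p,w)\in S .
\]
By elimination of quantifiers, $W$ is relatively semialgebraic, which gives (i). Property (ii) follows from~\eqref{eq:J} and Lemma~\ref{lem:branches}(c).

To prove (iii), let $p\in U$, and choose $\ell$ injective on $\pi^{-1}(p)$. Let $G$ be the monic factor of $F(p,\cdot)$ whose roots are the points of $\ell(S\cap\pi^{-1}(p))$, each with its full multiplicity, and put $H=F(p,\cdot)/G$. This coprime factorization is a point over $p$ of the set $W$ attached to $\ell$ and $s=\deg G$.
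\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences for tangent cones}
\label{sec:cones}

\begin{corollary}
\label{cor:zariski}
If $R\subset\Omega$ is semianalytic, then $(T_pR)_{p\in\bar R}$ is a semianalytic field.
\end{corollary}

\begin{proof}
We work over the neighbourhood $U$ given by Theorem~\ref{thm:atlas}. For each triple, choose generators $h_1,\dots,h_l$ of $J$. If $z=(p,b)\in W$ and $p\in\bar R$, then the germs $(h_i)_z$ vanish at $p$ and generate $I_p(R)$. So $v\in T_pR$ if and only if
\[
\sum_k\frac{\partial h_i}{\partial x_k}(z)\,v_k=0,\qquad i=1,\dots,l .
\]
By (E3) and (E4), these conditions on $(p,b,v)$ are relatively semialgebraic. It remains to eliminate $b$ and to take the union over the triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The set $\bar E$ is semianalytic. Outside it, the three cones are equal to $\R^m$, $\R^m$ and $0$, respectively. So we consider only points $p\in\bar E$.

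The field $C_3\cV$ is the fibrewise span of the closure of $\cV$. It is semianalytic by Lemmas~\ref{lem:conic} and~\ref{lem:linear}.

For $C_2\cV$, consider the relatively semialgebraic set
\[
Z=\{(q,v,\varepsilon):\ q\in E,\ \dist(v,\cV(q))\ge\varepsilon\}.
\]
The distance is $1$-Lipschitz in $v$. Hence $v\notin C_2\cV(p)$ if and only if $(p,v,\varepsilon)\in\bar Z$ for some $\varepsilon>0$. By Lemma~\ref{lem:conic}(b) and elimination of quantifiers, $C_2\cV$ is semianalytic.

For $C_1\cV$, we use the semianalytic set
\[
R=\{(q,\xi):\ q\in E,\ \xi\perp\cV(q)\}\subset\Omega\times\R^m .
\]
We claim that
\begin{equation}
\label{eq:C1}
C_1\cV(p)=\{\nabla_\xi f(p,0):\ f\in I_{(p,0)}(R),\ f\text{ real-valued}\}.
\end{equation}
Indeed, if $V$ is as in Definition~\ref{def:cones}(1), then $f(x,\xi)=\xi\cdot V(x)$ vanishes on $R$ near $(p,0)$, and $\nabla_\xi f(p,0)=V(p)$. Conversely, given $f$, put $V(x)=\nabla_\xi f(x,0)$. If $q\in E$ is near $p$ and $\xi\perp\cV(q)$, then $f(q,t\xi)=0$ for small $t$, so that $\xi\cdot V(q)=0$. Thus $V(q)\in\cV(q)$, which proves~\eqref{eq:C1}.

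The ideal $I_{(p,0)}(R)$ is spanned over $\C$ by its real-valued elements. So~\eqref{eq:C1} says that
\[
C_1\cV(p)^\perp=\{\xi\in\R^m:\ (0,\xi)\in T_{(p,0)}R\}.
\]
In other words, over $\bar E$, the field $(C_1\cV)^\perp$ is the preimage of the Zariski tangent field of $R$ under the analytic map $(p,\xi)\mapsto((p,0),(0,\xi))$. It is semianalytic by Corollary~\ref{cor:zariski}, and then so is $C_1\cV$, by Lemma~\ref{lem:linear}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CR consequences}
\label{sec:cr}

\begin{proof}[Proof of Proposition~\ref{prop:flags}]
By Corollary~\ref{cor:zariski} and Lemma~\ref{lem:linear}, the field $HM$ is semianalytic. Hence so are the sets $M_c=\{q\in M^{\reg}:\dim H_qM=c\}$ (cf.~\cite{L2} and~\cite[\S5]{AS}), and also
\[
M^{\CR}=\bigcup_c\,\bigl(M_c\setminus\overline{M^{\reg}\setminus M_c}\,\bigr).
\]

Apply Theorem~\ref{thm:atlas} to $M$ at a point $a\in\Omega\subset\R^{2n}$. Fix a triple $(B,J,W)$, generators $h_1,\dots,h_l$ of $J$, and an integer $s$ with $0\le s\le n$. By (E3), the matrices
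\[
A'=(\partial h_i/\partial\zeta_k),\qquad A''=(\partial h_i/\partial\bar\zeta_k)
\]
have entries in $B$. Let $W_s$ be the set of $z=(q,b)\in W$ with $q\in M^{\CR}$ and $\dim T^{1,0}_qM=n-s$. It is relatively semialgebraic.

We regard elements of $B^{2n}$ as vector fields. By (E3), they act on $B$, they can be bracketed, and both operations commute with $h\mapsto h_z$. To each $s\times(s+1)$ submatrix of $A'$, with columns $k_0,\dots,k_s$, append the row $(\partial/\partial\zeta_{k_0},\dots,\partial/\partial\zeta_{k_s})$, and expand the determinant along this row. This gives a finite set $\mathcal X'\subset B^{2n}$ of vector fields of type $(1,0)$. In the same way, $A''$ gives a finite set $\mathcal X''$ of fields of type $(0,1)$.

Let $z=(q,b)\in W_s$. The germs $(h_i)_z$ generate the ideal of the manifold $M$ at $q$, so their differentials cut out its tangent space at all nearby points of $M$. At these points, therefore, $A'_z$ and $A''_z$ have rank $s$, with kernels $T^{1,0}M$ and $T^{0,1}M$. By Cramer's rule, the fields of $\mathcal X'_z$ and $\mathcal X''_z$ lie in these kernels and span them. In particular, they are tangent to $M$ near $q$.

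Let $N_\nu\subset B^{2n}$ be the submodule generated by the iterated brackets of at most $\nu$ elements of $\mathcal X'\cup\mathcal X''$. Let $N^\nu\subset B^n$ be the submodule generated by the vectors obtained by applying at most $\nu$ elements of $\mathcal X''$ to a row of $A'$. By the previous paragraph,
\begin{equation}
\label{eq:flags}
D_\nu(q)=\{X(z):X\in N_\nu\},\qquad \cL^\nu(q)=\{X(z):X\in N^\nu\}
\end{equation}
for all $z=(q,b)\in W_s$.

There are finitely many sets $W_s$, and their projections cover $M^{\CR}\cap U$. The modules in~\eqref{eq:flags} are finitely generated. So (E4) and elimination of quantifiers show that $D_\nu$ and $\cL^\nu$ are semianalytic over $U$, for finite $\nu$. By (E1), the increasing chains $(N_\nu)$ and $(N^\nu)$ are stationary. Only finitely many chains occur, so they are all constant from some $\nu_0$ on. By~\eqref{eq:flags}, this proves the last assertion, and also the semianalyticity of $D_\infty$ and $\cL^\infty$.
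\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\in\Omega$, and take $U$ and $\nu_0$ from Proposition~\ref{prop:flags}. The cones at $p\in U$ depend only on the fields over $U$. So on $M\cap U$, the list $\tau$ is determined by its finitely many entries with $\nu\le\nu_0+1$.

The fields $TM$ and $HM$ are semianalytic, as noted above. The fields $C_jD_\nu$ and $C_j\cL^\nu$ are semianalytic by Proposition~\ref{prop:flags} and Theorem~\ref{thm:cones}. By Lemma~\ref{lem:linear}, each entry of $\tau$ has semianalytic level sets, and it takes values in $\{0,\dots,2n\}$. Thus $\tau$ takes finitely many values on $M\cap U$, each on a finite intersection of semianalytic sets.

Each singular type is a function of $\tau$. Its level sets are therefore locally finite unions of level sets of $\tau$, and they too form a locally finite family of semianalytic sets.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
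\section{Examples}
\label{sec:examples}

The first example proves Proposition~\ref{prop:sharp}(a). It shows in particular that inequalities cannot be avoided in describing the level sets, even when $M$ is a manifold.

\begin{example}
\label{ex:universal}
On a small open set $U\subset\R^k$, write
\[
F=\bigcup_{i=1}^m\{x\in U:\ g_{i1}(x)\ge0,\dots,g_{il}(x)\ge0\}
\]
with analytic $g_{ij}$. For $\eta=(\eta_0,\dots,\eta_l)\in\R^{l+1}$, put
\[
\alpha(x,\eta)=\prod_{i=1}^m\sum_{j=1}^l\bigl(\eta_j^2-\eta_0^2\,g_{ij}(x)\bigr)^2,\qquad \beta(x,\eta)=|\eta|^{4m+2}.
\]
The form $\alpha(x,\cdot)$ is non-negative and has degree $4m$. It has a real zero $\eta\ne0$ exactly when $x\in F$. Use coordinates $(u,\zeta_1,\zeta_2,\zeta_3)\in\C^{k+l+1}\times\C^3$, with $\operatorname{Re}u=(x,\eta)\in U\times\R^{l+1}$, and consider the real analytic manifold
\[
M=\{\operatorname{Im}u=0,\ \ \zeta_3=\alpha(x,\eta)\bar\zeta_1+\beta(x,\eta)\bar\zeta_2\}.
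\]
The space $T^{1,0}_pM$ consists of the vectors $a_1\partial/\partial\zeta_1+a_2\partial/\partial\zeta_2$ with $\alpha a_1+\beta a_2=0$. Hence $M^{\CR}=M\cap\{\eta\ne0\}$. On this set, $T^{1,0}M$ is spanned by
\[
L=\beta\,\frac{\partial}{\partial\zeta_1}-\alpha\,\frac{\partial}{\partial\zeta_2}.
\]
Since $[L,\bar L]=0$, the manifold is Levi-flat there, and $D_\nu=D_1$ for all $\nu$. At CR points, $\dim C_3D_\nu=2$.

Let $p\in M$ be a point with $\operatorname{Re}u=(x_0,0)$. If $x_0\notin F$, then $\alpha\ge c|\eta|^{4m}$ for $x$ near $x_0$, with $c>0$. So $[\alpha:\beta]$ tends to $[1:0]$ at $p$, and again $\dim C_3D_\nu(p)=2$.

If $x_0\in F$, then $[\alpha:\beta]=[0:1]$ along a ray of zeros of $\alpha(x_0,\cdot)$, while $[\alpha:\beta]\to[1:0]$ along any ray on which $\eta_0=0$. Hence $\dim C_3D_\nu(p)=4$. The dimension of $T_pM$ is constant. Therefore
\[
M\cap\{x\in F,\ \eta=0\}\cong F\times\C^2
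\]
is a level set of the singular type of the first kind.
\end{example}

The second example proves Proposition~\ref{prop:sharp}(b). It is a variant of Paw{\l}ucki's construction~\cite{P}, which in turn builds on Osgood's map $(x,xy,xye^y)$.

\begin{example}
\label{ex:subanalytic}
Let $(a_i)_{i\ge1}$ be a sequence of points of $\Lambda$ that is dense in $\Lambda$, and put $\gamma_k(v)=(v-a_1)\cdots(v-a_k)$. Since $|\gamma_k(v)|\le(|v|+1)^k$, and similarly for $\gamma_k(v)/(v-a_i)$ when $i\le k$, the series
\[
g(v,y)=\sum_{k\ge1}\gamma_k(v)\frac{y^k}{k!},\qquad
h(v,x,y)=\sum_{k\ge i\ge1}x^{i+1}\,\frac{\gamma_k(v)}{v-a_i}\,\frac{y^k}{k!}
\]
define entire functions. Let $X$ be the image of the cube $[-2,2]^3$ under
\[
(v,x,y)\longmapsto(v,t_1,t_2,t_3,u)=\bigl(v,\ x,\ xy,\ xg(v,y),\ h(v,x,y)\bigr).
\]
This is a compact subanalytic subset of $\R^5$. For $|c|<2$, put $p_c=(c,0,0,0,0)\in X$. We claim that
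\begin{equation}
\label{eq:embdim}
\dim T_{p_c}X=5\ \text{ if } c\in\Lambda,\qquad \dim T_{p_c}X=4\ \text{ if } c\notin\Lambda .
\end{equation}

Consider the formal series in $t=(t_1,t_2,t_3)$
\[
\Psi(v,t)=\sum_{i\ge1}\frac{P_i(v,t)}{v-a_i},\qquad
P_i(v,t)=t_3t_1^{\,i}-\sum_{k=1}^{i-1}\frac{\gamma_k(v)}{k!}\,t_2^{\,k}t_1^{\,i+1-k},
\]
defined for $v\notin\{a_1,a_2,\dots\}$. The polynomial $P_i$ is homogeneous of degree $i+1$ in $t$, and substitution gives
\[
\Psi\bigl(v,x,xy,xg(v,y)\bigr)=h(v,x,y).
\]
Also $|P_i|\le e^{|v|+1}\max_j|t_j|^{i+1}$. So if $c\notin\Lambda$, then $\Psi$ converges near $(c,0)$ and $u-\Psi\in I_{p_c}(X)$. In this case $\dim T_{p_c}X\le4$.

Now let $c$ be arbitrary, and let $f\in I_{p_c}(X)$. Fix a real $v\notin\{a_1,a_2,\dots\}$ near $c$. The formal series $Q(t)=f(v,t,\Psi(v,t))$ satisfies $Q(x,xy,xg(v,y))=0$. Thus each of its homogeneous parts satisfies $Q_j(1,y,g(v,y))=0$. The function $g(v,\cdot)$ is entire and is not a polynomial, so it is transcendental. Hence $Q=0$.

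As $\Psi$ has no constant or linear terms, $f$ and the derivatives $\partial f/\partial t_j$ vanish at $(v,0,0)$. By continuity this holds for all real $v$ near $c$. So $df(p_c)$ is a multiple of $du$, and $\dim T_{p_c}X\ge4$.

Suppose that $df(p_c)\ne0$. Then, near $p_c$, the zero set of $f$ is the graph of a function $u=\Psi'(v,t)$, holomorphic in a polydisc about $(c,0)$. Since $Q=0$, uniqueness in the formal implicit function theorem gives $\Psi'(v,\cdot)=\Psi(v,\cdot)$ for every $v$ as above. The coefficient of $t_3t_1^{\,i}$ in $\Psi$ is $1/(v-a_i)$. All these functions are therefore holomorphic in one disc about $c$, which means that $c\notin\Lambda$. This proves~\eqref{eq:embdim}.

Finally, let $M=X\times\C\subset\R^5\times\C\subset\C^6$. Its CR points form the dense subset $X^{\reg}\times\C$, on which every $D_\nu$ is the constant field spanned by $\partial/\partial\zeta_6$ and $\partial/\partial\bar\zeta_6$. All three cones equal this plane at every point of $M$. So the singular type of the first kind at $(p,\zeta_6)$ is determined by its defect, which is $\dim T_pX$. By~\eqref{eq:embdim}, the level set of defect $5$ meets the segment $\{(p_c,0):|c|<2\}$ exactly in the points with $c\in\Lambda$. If $\Lambda$ is a Cantor set, this level set is not subanalytic.
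\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
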